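\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\nn}{\nonumber}

\begin{document}
\begin{frontmatter}

\title{Leading logarithmic approach to chiral symmetry breaking in a
strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical fermion mass $m$ of weakly coupled massless QED in a
constant magnetic field $H$ is calculated with vertex corrections
included. The accepted result,
$\log(\sqrt{|eH|}/m)\simeq\pi/[\alpha\log(1/N_f\alpha)]$ for $N_f$
flavors, rests on the bare vertex approximation. We show that diagrams
with crossed photons are as large as those retained there, and that
they cancel the soft photon logarithm in the exponent. Summing all
leading logarithms, we obtain
$m=\sqrt{2|eH|}\,\exp[-(C+o(1))/\alpha]$ as $N_f\alpha\to0$. The number
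$C$ does not depend on the gauge, on $N_f$ or on the screening length.
It is the position of the singularity of a parameter-free flow
equation. We prove that this singularity exists, that the leading
logarithmic chiral susceptibility diverges there, and that $1.8<C<5$.
An approximate solution gives $C\approx2.8$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A constant magnetic field makes the low-energy motion of charged
fermions two dimensional, so that an arbitrarily weak attraction can
break chiral symmetry~\cite{GMS95,LNA}. The basic quantitative question
about this magnetic catalysis is how the dynamical mass $m$ depends on
the fine-structure constant $\alpha$. It has been answered by
truncating the Schwinger-Dyson (SD) equations in the bare vertex
approximation (BVA), also called the improved rainbow approximation,
with the fermions restricted to the lowest Landau level (LLL). Up to a
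power of $\alpha$, the outcome is
\begin{equation}
m_{\rm BVA}\sim\sqrt{2|eH|}\,
\exp\left[-\frac{\pi}{\alpha\log(b/N_f\alpha)}\right].\label{old}
\end{equation}
Gusynin, Miransky and Shovkovy~\cite{GMS99} derived this formula, with
$b\simeq1.82$, in a gauge in which they estimated the vertex
corrections to be small. Leung and Wang~\cite{LW} showed that the BVA
is gauge independent on the fermion mass shell and found $b\simeq2.3$.
They left a direct calculation of the vertex corrections as an open
problem. Equation~\eqref{old} is the result adopted in the
review~\cite{MS}, and it has been reproduced by a renormalization group
(RG) analysis of the ladder diagrams~\cite{HIO}.

A different method is used for metals in high magnetic fields. Following
Abrikosov and Brazovskii~\cite{AB}, Yakovenko~\cite{Yak} treated the
particle-hole and particle-particle channels on an equal footing, and
integrated the resulting parquet equation numerically for a contact
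interaction. Other interactions with a range of the order of the
magnetic length are studied in Refs.~\cite{PS,MPA}. We take the idea of
keeping both channels, and the one-loop flow equation, from this work.
In QED, however, the range of the force diverges in magnetic units as
$\alpha\to0$. This is the origin of the logarithm in Eq.~\eqref{old},
and the question is whether that logarithm survives.

This article has two aims. The first is to sum all the leading
logarithms of $|eH|/m^2$ in QED, including those from vertex
corrections. The second is to analyze the resulting flow in the
long-range limit. We find that Eq.~\eqref{old} must be replaced by
\begin{equation}
m=\sqrt{2|eH|}\,\exp\left[-\frac{C+o(1)}{\alpha}\right],
\qquad 1.8<C<5,\qquad N_f\alpha\to0,\label{new}
\end{equation}
with a universal constant $C$. The ratio of the exponents in
Eqs.~\eqref{new} and \eqref{old} diverges at weak coupling, so the BVA
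fails already at leading order.

The flow equation is derived by perturbative RG and power counting. Its
properties, including the bounds on $C$, are proved. As usual in
dimensional transmutation, $m$ is identified to exponential accuracy
with the scale at which the flow becomes singular.

Section~\ref{Sec:LLL} sets up the effective theory of the LLL, and
Sec.~\ref{Sec:RG} derives its RG equations. Section~\ref{Sec:Mass}
analyzes the flow and gives the mass. In Sec.~\ref{Sec:Comp} we check
the result against the two-loop SD equation and locate the step at
which earlier arguments fail. We conclude in Sec.~\ref{Sec:Sum}. The
bounds on $C$ are proved in Appendices~\ref{App:low} and \ref{App:up},
and its value is estimated in Appendix~\ref{App:est}.

\section{Formalism: currents of the lowest Landau level}\label{Sec:LLL}

We work in Euclidean space, with the field along $x_3$, $eH>0$, and
$\alpha$ normalized at the scale $\sqrt{|eH|}$. Longitudinal momenta
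are denoted by $p$, and Greek indices run over the two longitudinal
directions. Transverse momenta $q,k$ are measured in units of
$\sqrt{|eH|}$. We write
\begin{equation}
x=\frac{q^2}{2},\qquad k\wedge q=k_1q_2-k_2q_1,\qquad
\int_q=\int\frac{d^2q}{2\pi},\qquad
\epsilon=\frac{N_f\alpha}{\pi}.
\end{equation}
For a rotationally invariant integrand $\int_q=\int_0^\infty dx$.

The LLL consists of two-dimensional Dirac fields $\chi$ carrying a
flavor index and a guiding center label $y$. A photon of transverse
momentum $q$ couples to them through $\ee^{-x/2}\gamma_\mu U_q$ (see,
e.g., Sec.~3 of Ref.~\cite{LW}), where
\begin{equation}
(U_q)_{yy'}=\delta(y+q_2-y')\,\ee^{-iq_1(y+y')/2},\qquad
U_kU_{k'}=\ee^{ik\wedge k'/2}\,U_{k+k'}.\label{U}
\end{equation}
This is the algebra of projected densities familiar from the quantum
Hall effect~\cite{GMP}. Its role in QED is discussed in Ref.~\cite{GHM}.

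In a covariant gauge the free photon propagator between these vertices is
\begin{equation}
\frac{\delta_{\mu\nu}}{p^2+|eH|q^2}
+(\xi-1)\frac{p_\mu p_\nu}{(p^2+|eH|q^2)^2}.\label{D}
\end{equation}
We are interested in scales $|p|\sim\Lambda$ that are exponentially
small compared with $\sqrt{|eH|}$. At fixed $q$, photon exchange is
then local in the longitudinal plane, and the effective action is
\begin{equation}
S=\int d^2x_\parallel\left[\bar\chi(\gamma\cdot\partial+m_0)\chi
+\frac{\alpha}{2}\int_q g(q)\,
(\bar\chi\gamma_\mu U_q\chi)(\bar\chi\gamma_\mu U_{-q}\chi)\right].
\label{S}
\end{equation}
Here $m_0$ is a bare mass that will be sent to zero. The initial value
of the coupling function is
\begin{equation}
g_1(x)=\frac{\ee^{-x}}{x}.\label{g1}
\end{equation}

No other marginal interaction is generated. Longitudinal boosts and the
chiral symmetries of perturbation theory allow only the product of a
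right-moving and a left-moving flavor singlet current. Magnetic
translations and rotations then leave one function of $x$. The higher
Landau levels are heavy, and integrating them out changes the initial
value \eqref{g1} only at relative order $\alpha$ or $\epsilon$, up to
logarithms of these parameters.

The action \eqref{S} does not contain $\xi$, because the second term of
Eq.~\eqref{D} is suppressed by $\Lambda^2/|eH|q^2$. This argument does
not cover photons with $q^2\lesssim\Lambda^2/|eH|$. For those, however,
$U_q$ commutes with the other vertices up to exponentially small terms.
They couple to a conserved current, so $\xi$ drops out of on-shell
quantities by the ordinary Ward-Takahashi identity.

Finally we recall the effect of screening. For $|p|\gg m$ the LLL
polarization function equals $2\epsilon|eH|\ee^{-x}$ and has no
logarithm~\cite{GMS99,LW}. The chain of bubbles therefore makes the
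replacement
\begin{equation}
g\,\delta_{\mu\nu}\;\to\;G\,\delta_{\mu\nu}
+(g-G)\frac{p_\mu p_\nu}{p^2},\qquad G=\frac{g}{1+\epsilon g}.
\label{G}
\end{equation}
The soft photon logarithm in Eq.~\eqref{old} is the integral of the
initial value $G_1$ of this function,
\begin{equation}
L=\int_qG_1=\int_0^\infty\frac{\ee^{-x}\,dx}{x+\epsilon\,\ee^{-x}}
=\log\frac1\epsilon+\mathcal O(1).\label{L}
\end{equation}

\section{Renormalization group equations and the leading logarithmic
approximation}\label{Sec:RG}

The leading logarithmic approximation (LLA) is the limit of weak
coupling at a fixed value of
\begin{equation}
t=\frac{\alpha}{\pi}\log\frac{\sqrt{2|eH|}}{\Lambda}.\label{t}
\end{equation}
We first compute the one-loop flow of $g$. We then check that it is not
altered by the photons with $x\lesssim\epsilon$, for which $\epsilon g$
is not small.

The tree-level four-fermion vertex is
$-\alpha g(q)\,\gamma_\mu U_q\otimes\gamma_\mu U_{-q}$. The bubble and
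the correction to a single current have no logarithm, since
$\gamma_\nu\gamma_\mu\gamma_\nu=0$ in two dimensions. With $k'=q-k$,
the box and the crossed box add up to
\begin{align}
&\alpha^2\int\frac{d^2p}{(2\pi)^2}\frac{1}{2p^2}\int_k g(k)g(k')\;
\gamma_\mu\gamma_\rho\gamma_\nu\,U_kU_{k'}\nn\\
&\qquad\otimes\left[\gamma_\mu\gamma_\rho\gamma_\nu\,U_{-k}U_{-k'}
-\gamma_\nu\gamma_\rho\gamma_\mu\,U_{-k'}U_{-k}\right].
\end{align}
In two dimensions
$\gamma_\mu\gamma_\rho\gamma_\nu=\delta_{\mu\rho}\gamma_\nu
+\delta_{\nu\rho}\gamma_\mu-\delta_{\mu\nu}\gamma_\rho$, so both Dirac
structures equal $4\gamma_\mu\otimes\gamma_\mu$. By Eq.~\eqref{U} the
transverse factors combine into
$(\ee^{ik\wedge k'}-1)\,U_q\otimes U_{-q}$. A momentum shell
contributes $|d\log\Lambda|/4\pi$. Hence
\begin{equation}
\partial_tg=B(g,g),\qquad
B(f,h)(q)=\int_k f(k)\,h(q-k)\,[1-\cos(k\wedge q)].\label{flow}
\end{equation}
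This is the parquet equation of Ref.~\cite{Yak}, now with the
nonintegrable initial condition \eqref{g1}. The first term in the
bracket comes from the fermion-antifermion ladder, which the BVA sums.
The cosine comes from the other channel, which the BVA omits. The two
cancel as $k\to0$, where Eq.~\eqref{S} reduces to the scale invariant
Abelian Thirring model~\cite{Thirring}.

To include screening, note that a diagram with $P$ photon lines and $F$
closed fermion loops is proportional to $\alpha^{P-F}\epsilon^F$. In
the region $x\sim\epsilon$, each integral $\int_qg$ is of order one.
Each closed loop fixes at most one soft momentum, which costs at most a
factor $1/\epsilon$. The expansion in $\alpha$ at fixed $\epsilon$ is
therefore uniform as $\epsilon\to0$, up to powers of $L$, even for
$N_f=1$. Its first term is the same as the first term of the $1/N_f$
expansion, which is known.

Indeed, on a transverse torus with $N_\phi$ flux quanta the $U_q$ span
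the algebra $u(N_\phi)$, and Eq.~\eqref{S} is an anisotropic
non-Abelian Thirring model at level $N_f$. For diagonal couplings
$\lambda_a$ and structure constants $f_{abc}$, the flow of such a
model, to all orders in $\lambda_a$ and to leading order in the inverse
level, is~\cite{KGLM,SS}
\begin{equation}
-\frac{d\lambda_a}{d\log\Lambda}\propto\frac{1}{N_f}\sum_{b,c}f_{abc}^2\,
\frac{(\lambda_b-\lambda_a\lambda_c)(\lambda_c-\lambda_a\lambda_b)}
{(1-\lambda_b^2)(1-\lambda_c^2)}.\label{SS}
\end{equation}
We use the parametrization of Ref.~\cite{SS}. There $\lambda^{-1}-1$ is
proportional to $1/g$, and an Abelian coupling multiplies the kinetic
term of the bosonized current by $(1+\lambda)/(1-\lambda)$. According
to Eq.~\eqref{G} this factor is $1+v$ with $v=\epsilon g$, so that
$\lambda=v/(2+v)$. Equation~\eqref{U} gives
$f^2\propto1-\cos(k\wedge q)$. Fixing the overall constant by
Eq.~\eqref{flow}, we obtain
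\begin{align}
\partial_tg_q&=\int_k[1-\cos(k\wedge q)]\nn\\
&\quad\times\frac{g_kg_{k'}(2+v_k)(2+v_{k'})
-\epsilon\,g_q(2+v_q)(g_k-g_{k'})^2}{4(1+v_k)(1+v_{k'})},\label{full}
\end{align}
where the subscripts denote arguments.

The first part of the fraction lies between $g_kg_{k'}/4$ and
$g_kg_{k'}$. The second is at most $g_q(2+v_q)|g_k-g_{k'}|/4$ in
magnitude. Both bounds are integrable against $1-\cos(k\wedge q)$,
which has double zeros at $k=0$ and at $k'=0$. By dominated
convergence, the right-hand side of Eq.~\eqref{full} tends to $B(g,g)$
as $\epsilon\to0$ for every $q\neq0$. The difference is of order
$\int dx\,x\,(g_1-G_1)=\mathcal O(\epsilon L)$. Thus the LLA is
Eq.~\eqref{flow} with the \emph{unscreened} initial condition
\eqref{g1}.

Screening does matter for the running mass. The one-loop correction to
a mass insertion is
$\alpha\int_qg\int d^2p\,(2\pi)^{-2}\,2/p^2$. After the replacement
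\eqref{G}, the term in $p_\mu p_\nu$ affects only the wave function
renormalization~\cite{LW}. The logarithm of the running mass therefore
grows at the rate
\begin{equation}
\int_qG=L+a(t)+o(1),\qquad a(t)=\int_q[g(t,x)-g_1(x)].\label{eta}
\end{equation}
The running stops when $\Lambda$ reaches the physical mass. This gives
the gap equation in the LLA,
\begin{equation}
\frac{m_0}{m}=\exp\left[-Lt-\int_0^tdt'\,a(t')\right],\qquad
t=\frac\alpha\pi\log\frac{\sqrt{2|eH|}}{m}.\label{gap}
\end{equation}
It should be compared with $m_0/m=1-Lt$ in the BVA, whose zero at
$t=1/L$ is Eq.~\eqref{old}. In Eq.~\eqref{gap} the soft logarithm has
exponentiated and cannot produce a zero. A mass survives in the chiral
limit only if $a(t)$ has a nonintegrable singularity.

\section{Dynamical mass in the leading logarithmic approximation}
\label{Sec:Mass}

We solve Eq.~\eqref{flow} by the series
\begin{equation}
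g=\sum_{n\ge1}t^{n-1}g_n,\qquad
(n-1)\,g_n=\sum_{i+j=n}B(g_i,g_j).\label{rec}
\end{equation}
Every $g_n$ is a nonnegative function of $x$, since the kernel of $B$
is nonnegative. For $n\ge2$ let $a_n=\int_qg_n$, so that
$a(t)=\sum_{n\ge2}a_nt^{n-1}$. The radius of convergence of this series
is
\begin{equation}
t_*=\Bigl(\limsup_{n\to\infty}a_n^{1/n}\Bigr)^{-1}.\label{tstar}
\end{equation}
We shall prove the following statements.
\begin{enumerate}
\item[(i)] All the $a_n$ are finite, and $0.575<t_*<1.59$.
\item[(ii)] The number $t_*$ does not depend on how soft photons are
cut off. If radial initial data with $0\le\tilde g_1\le g_1$ tend
pointwise to $g_1$, the corresponding radius $\tilde t_*$ tends to
$t_*$. An example is $\tilde g_1=G_1$ with $\epsilon\to0$.
\item[(iii)] The singularity is at least a simple pole:
$\liminf_{t\uparrow t_*}(t_*-t)\,a(t)>0.7$.
\end{enumerate}

It is convenient to use the normalized Gaussians $\phi_s$, in terms of
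which
\begin{equation}
\phi_s(x)=\frac{\ee^{-x/s}}{s},\qquad
g_1=\int_0^1\frac{ds}{s}\,\phi_s.\label{mix}
\end{equation}
The product $\phi_s(k)\phi_{s'}(q-k)$ equals $\phi_{s+s'}(q)$ times a
normalized Gaussian in $k$. The latter has its mean parallel to $q$ and
variance $ss'/(s+s')$ per component. Therefore
\begin{equation}
B(\phi_s,\phi_{s'})=\phi_{s+s'}(x)\left[1-\ee^{-xss'/(s+s')}\right],
\qquad \int_qB(\phi_s,\phi_{s'})=\frac{ss'}{1+ss'}.\label{BG}
\end{equation}
In particular
\begin{equation}
a_2=\int_0^1\!\!\int_0^1\frac{ds\,ds'}{1+ss'}=\frac{\pi^2}{12}.
\label{a2}
\end{equation}

Statement (i) follows from two estimates proved in
Appendices~\ref{App:low} and \ref{App:up}:
\begin{equation}
g_n\le A_n\,\phi_n\quad(n\ge2),\qquad\qquad
a_n\ge\ee^{-0.462\,n}\quad(n>6).\label{bounds}
\end{equation}
Here the $A_n$ are constants for which $\sum A_nt^{n-1}$ converges when
$t\le0.579$.

To prove (ii), we introduce
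\begin{equation}
\nu(t)=\int_1^\infty dx\,g,\qquad
w(t)=\int_0^\infty dx\,\min(x,1)\,g.
\end{equation}
Put $x'=k^2/2$ and $x''=k'^2/2$. The angular average of
$1-\cos(k\wedge k')$ is $K=1-J_0(2\sqrt{x'x''})$. The power series of
$J_0$, together with $J_0\ge-0.403$ and with $J_0(z)\le0.301$ for
$z\ge2$, gives
\begin{equation}
\tfrac23\min(x'x'',1)\le K\le\min(x'x'',1.41).\label{K}
\end{equation}
The weight $g(k)g(k')[1-\cos(k\wedge k')]$ is even in $k'$, and at
least one of the two numbers $(k\pm k')^2/2$ is not smaller than
$x'+x''$. For any nondecreasing function $f\ge0$ it follows that
\begin{equation}
\frac{d}{dt}\int dx\,fg\ \ge\
\frac12\int dx'dx''\,f(x'+x'')\,K\,g(x')g(x'').
\end{equation}
First take for $f$ the step function at $x=1$, and keep only the region
$x''\ge1$. Then take $f=\min(x,1)$, and in
$\dot a=\int dx'dx''Kgg$ bound the region $x'+x''<1$ by means of
$K\le x'x''$. The results are
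\begin{equation}
\dot\nu\ge\tfrac13\,w\nu\ge\tfrac13\,\nu^2,\qquad
\dot a\le2\dot w+w^2.\label{nu}
\end{equation}
These inequalities hold order by order in $t$, and also for the
modified initial data. For $n\ge2$ the coefficients of $\nu$, $w$ and
$a$ are in increasing order. The three series therefore have the same
radius of convergence whenever $\nu(0)>0$.

By positivity $\tilde g_n\le g_n$, so $\tilde t_*\ge t_*$. Now fix
$t>t_*$. Each coefficient of $\tilde\nu$ tends to that of $\nu$ by
dominated convergence, so $\tilde\nu(t)\to\infty$. Either
$\tilde t_*\le t$, or the first inequality in Eq.~\eqref{nu} integrates
to $\tilde t_*\le t+3/\tilde\nu(t)$. Thus $\limsup\tilde t_*\le t$,
which proves (ii).

To prove (iii), let $\bar x_n$ be the mean of $x$ in the probability
density $g_n/a_n$. Equation~\eqref{bounds} gives
$\int_q\ee^{x/2n}g_n\le2A_n$. By Jensen's inequality,
$\bar x_n\le2n\log(2A_n/a_n)=\mathcal O(n^2)$. From Eq.~\eqref{mix} we
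also have
\begin{equation}
\int_kg_1(k)[1-\cos(k\wedge q)]
=\int_0^1\frac{ds}{s}(1-\ee^{-sx})\equiv\Ein(x).
\end{equation}
This function is concave and grows like $\log x$. Hence for every
$\delta>0$ there is a constant $c_\delta$ such that
\begin{equation}
\int_qB(g_1,g_n)\le a_n\,\Ein(\bar x_n)\le[\delta(n-1)+c_\delta]\,a_n.
\end{equation}
For $i,j\ge2$, Eq.~\eqref{K} gives $\int_qB(g_i,g_j)\le1.41\,a_ia_j$.
By the recursion \eqref{rec}, every partial sum $\hat a$ of the series
$a(t)$ then obeys
\begin{equation}
(1-2\delta t)\,\frac{d\hat a}{dt}
\le a_2+2c_\delta\,\hat a+1.41\,\hat a^2.
\end{equation}
Take $\delta$ small and integrate from $t<t_*$ to $t'>t_*$, where the
partial sums diverge. Removing the truncation and letting
$t'\downarrow t_*$, we get
\begin{equation}
\int_{a(t)}^\infty\frac{du}{a_2+2c_\delta u+1.41\,u^2}
\le\frac{t_*-t}{1-2\delta t_*}.
\end{equation}
Thus $a(t)\to\infty$, and
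$\liminf(t_*-t)a(t)\ge(1-2\delta t_*)/1.41$. Since $\delta$ is
arbitrary, (iii) follows.

We can now take the chiral limit. By (i), the right-hand side of the
gap equation \eqref{gap} is positive for $t<t_*$. By (iii), it vanishes
at $t_*$ at least as fast as $(t_*-t)^{0.7}$. The solution for
$m_0\to0$ is therefore $t=t_*$, that is,
\begin{equation}
\lim_{N_f\alpha\to0}\ \alpha\log\frac{\sqrt{2|eH|}}{m}
=C=\pi t_*,\qquad 1.8<C<5.\label{main}
\end{equation}
This is Eq.~\eqref{new}. The constant is defined by Eqs.~\eqref{g1},
\eqref{rec} and \eqref{tstar}, which contain neither $\xi$ nor $N_f$.
For large $N_f$ and small $\overline\alpha=N_f\alpha$, the exponent is
$-CN_f/\overline\alpha$.

The singularity is an instability toward a homogeneous chiral
condensate. Let $Z(t)$ be the inverse of the right-hand side of
Eq.~\eqref{gap}, which is the renormalization factor of
$\bar\chi\chi$. The modes above $\Lambda$ contribute to the chiral
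susceptibility in proportion to $\int_0^tdt'Z^2$. By (iii), this
diverges at least as fast as $(t_*-t)^{-0.4}$. For a modulated operator
$\bar\chi U_k\chi$, the integrand in Eq.~\eqref{eta} acquires a factor
$\cos(k\wedge q)$. Since $G\ge0$, the growth is fastest at $k=0$.

The two halves of Eq.~\eqref{main} have a somewhat different standing.
At any fixed $t<t_*$ the effective coupling $\alpha[L+a(t)]$ tends to
zero. The absence of a dynamical mass at those scales, which already
excludes Eq.~\eqref{old}, is thus a weak coupling statement. The
coupling reaches order one at a value of $t$ that tends to $t_*$. We do
not follow this last stage of the flow, and we make the standard
assumption that it affects only the prefactor of $m$.

\section{Comparison with earlier works and discussion}\label{Sec:Comp}

At the scale \eqref{old}, where $t=1/L$, Eq.~\eqref{gap} gives
$m\simeq\ee\,m_0$. A bare mass is enhanced by a finite factor there,
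and no mass is generated. For $\alpha=1/137$ and $N_f=1$, the exponent
in Eq.~\eqref{old} is about $-75$. The leading exponent in
Eq.~\eqref{new} is below $-245$, and is about $-390$ with the estimate
of Appendix~\ref{App:est}.

A disagreement of this size calls for a check that does not use the RG.
Equations~\eqref{gap} and \eqref{a2} predict
\begin{equation}
\frac{m_0}{m}=1-Lt+\frac{t^2}{2}\left(L^2-\frac{\pi^2}{12}\right)
+\mathcal O(t^3).\label{pred}
\end{equation}
The $t^2$ term is absent in the BVA, so it must come from the
self-energy diagram with two crossed photons. We evaluate this diagram
in the gauge of Ref.~\cite{GMS99}, in which a photon line is
$G_1\delta_{\mu\nu}$. To logarithmic accuracy the external momentum may
be set to zero. The three fermion propagators then carry the momenta
$p_1$, $p_1+p_2$ and $p_2$. The two-dimensional Dirac algebra leaves
only the term with the mass taken from the middle propagator, and
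\begin{align}
\frac{\Sigma_\times}{m}&=\alpha^2
\int_k\int_{k'}G_1(k)G_1(k')\cos(k\wedge k')\nn\\
&\quad\times\int\frac{d^2p_1\,d^2p_2}{(2\pi)^4}\,
\frac{4\,p_1\cdot p_2}{(p_1^2+m^2)(p_2^2+m^2)[(p_1+p_2)^2+m^2]}.
\end{align}
By Eq.~\eqref{a2}, the transverse integral equals
$L^2-\pi^2/12+o(1)$. With $y_i=p_i^2/m^2$ and a cutoff
$Y\sim|eH|/m^2$, the longitudinal integral is
\begin{equation}
-\frac{1}{8\pi^2}\int_0^Y\!\!\int_0^Y\frac{dy_1\,dy_2}{(1+y_1)(1+y_2)}
\left[\frac{1+y_1+y_2}{\sqrt{(y_1-y_2)^2+2(y_1+y_2)+1}}-1\right].
\label{I2}
\end{equation}
For $y_1\gg1$ and $|y_2-y_1|\ll y_1$, the bracket is approximately
$2y_1/\sqrt{(y_2-y_1)^2+4y_1}$. Its integral with $dy_2/(1+y_2)$ is
$2\log y_1+\mathcal O(1)$. The double integral is therefore
$\log^2Y+\mathcal O(\log Y)$. Since $t=(\alpha/2\pi)\log Y$, we find
\begin{equation}
\frac{\Sigma_\times}{m}
=-\frac{t^2}{2}\left(L^2-\frac{\pi^2}{12}\right).
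\end{equation}
The two-loop SD equation $m=m_0+mLt+\Sigma_\times$ thus reproduces
Eq.~\eqref{pred}, including the sign and the constant $\pi^2/12$. On
the BVA solution $Lt=1$, the first vertex correction cancels one half
of the rainbow diagram, however small $\alpha$ is.

The integrand of Eq.~\eqref{I2} appears in Eq.~(45) of the arXiv
version of Ref.~\cite{GMS99}. In Eq.~(43) there, the integral is
estimated as a single logarithm of the mass, which leads to the
conclusion that the correction is of order $\alpha L$. That estimate
misses the region $y_1\simeq y_2$, in which the middle propagator is
soft. The all-orders argument of the same paper regards terms with a
factor of $m$ in the numerator as harmless. The gap equation, however,
consists of just such terms.

Our analysis agrees with the on-shell gauge independence shown by Leung
and Wang~\cite{LW}, which we used in Eq.~\eqref{eta}. Gauge
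independence of a truncation does not make it accurate, though, because
the omitted terms can be gauge independent and large. Nor is the BVA
justified by the $1/N_f$ expansion~\cite{LW,GMS03}, or by the
corresponding truncation of the two-particle-irreducible effective
action. Since $\log(|eH|/m^2)$ is itself of order $N_f$, all orders of
that expansion contribute to the exponent. What can be truncated is the
$1/N_f$ expansion of the beta function, Eq.~\eqref{full}.

The RG was first applied to this problem in Ref.~\cite{HKS}. In
Ref.~\cite{HIO} it is applied to the single coupling $\alpha\int_qG$.
The equation used there below the screening scale follows from
Eq.~\eqref{flow} by deleting the cosine and integrating over $q$. This
explains its agreement with the BVA.

\section{Summary and conclusions}\label{Sec:Sum}

We have summed the leading logarithms that govern chiral symmetry
breaking in weakly coupled QED in a magnetic field. Photons with
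wavelengths much longer than the magnetic length couple to almost
commuting currents. They enhance an existing mass, but they do not
generate one. The mass is generated by photons with transverse momenta
of order $\sqrt{|eH|}$, whose currents do not commute. Consequently the
logarithm $\log(1/N_f\alpha)$ disappears from the exponent, which
becomes $-C/\alpha$ with a gauge independent and flavor independent
constant.

We proved that the flow has a singularity at a finite scale, that its
position is insensitive to the infrared cutoff, and that $1.8<C<5$. We
have not found $C$ in closed form, and the value $C\approx2.8$ is only
an estimate. We have also not determined the prefactor of $m$, which
may contain a power of $N_f\alpha$. Its calculation requires the
corrections of order $\epsilon L$ in Eq.~\eqref{full}, the two-loop
flow, and a treatment of the final stage near $t_*$.

\appendix

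\section{Lower bound on $t_*$}\label{App:low}

We prove the first estimate in Eq.~\eqref{bounds}. For $u,v>0$ and
$z\ge0$,
\begin{equation}
\frac{\ee^{-uz}-\ee^{-vz}}{v-u}\le
\left(\frac{u^u}{v^v}\right)^{1/(v-u)}
\le\frac{3}{\ee\,(u+\sqrt{uv}+v)}.\label{sandor}
\end{equation}
The middle expression is the maximum over $z$. The last step is
S\'andor's inequality $I\ge(u+\sqrt{uv}+v)/3$ for the identric mean
$I=\ee^{-1}(v^v/u^u)^{1/(v-u)}$~\cite{Sandor}. There are three kinds of
terms in Eq.~\eqref{rec}.

(a) When neither factor is $g_1$, we use
$B(\phi_i,\phi_j)\le\phi_{i+j}$, which is immediate from
Eq.~\eqref{BG}.

(b) When both factors are $g_1$, we use $1-\ee^{-y}\le y$ in
Eq.~\eqref{BG}. Integrating over $s+s'$ at fixed $r=|s-s'|$ gives
\begin{equation}
g_2\le\int_0^1\!\!\int_0^1ds\,ds'\,\frac{x\,\ee^{-x/(s+s')}}{(s+s')^2}
=\int_0^1dr\left[\ee^{-x/(2-r)}-\ee^{-x/r}\right].
\end{equation}
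We divide by $\phi_2$ and apply Eq.~\eqref{sandor} with
$u=r/[2(2-r)]$ and $v=(2-r)/(2r)$. The result is
\begin{equation}
\frac{g_2}{\phi_2}\le\frac6\ee\int_0^1\frac{4(1-r)\,dr}{3+(1-r)^2}
=\frac{12}{\ee}\log\frac43<1.28.
\end{equation}

(c) When one factor is $g_1$, we substitute $y=(n+1)s/(n+s)$ in
Eqs.~\eqref{mix} and \eqref{BG}. With $z=x/[n(n+1)]$ this gives
\begin{align}
B(g_1,\phi_n)&=\phi_n\int_0^1\frac{dy}{y}
\left[\ee^{zy}-\ee^{-(n^2-1)zy}\right]\nn\\
&=\frac{n+1}{n}\,\phi_{n+1}\int_0^{n^2}du\,
\frac{\ee^{-uz}-\ee^{-z}}{1-u}.
\end{align}
By Eq.~\eqref{sandor}, $B(g_1,\phi_n)\le c_n\phi_{n+1}$, where
\begin{align}
c_n&=\frac{3(n+1)}{\ee\,n}\int_0^n\frac{2r\,dr}{1+r+r^2}\nn\\
&=\frac{3(n+1)}{\ee\,n}\left[\log(1+n+n^2)
-\frac{2}{\sqrt3}\arctan\frac{\sqrt3\,n}{n+2}\right].
\end{align}
For $n=2,\dots,7$ the values are $1.857$, $2.407$, $2.835$, $3.185$,
$3.483$ and $3.742$. For $n\ge7$ one has $dc_n/dn<6/(\ee n)<1/3$. Hence
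$c_n\le1.86+(n-1)/3$ for all $n\ge2$.

By induction, (a)--(c) give $g_n\le A_n\phi_n$, where
$A(t)=\sum_{n\ge2}A_nt^{n-1}$ is the solution of
\begin{equation}
\left(1-\tfrac23t\right)\dot A=1.28+3.72\,A+A^2,\qquad A(0)=0.
\end{equation}
This series has positive coefficients, so it converges up to its first
singularity $t_A$ on the positive axis. That point is given by
\begin{equation}
-\frac32\log\left(1-\frac23t_A\right)
=\int_0^\infty\frac{dA}{1.28+3.72A+A^2}=0.7325\ldots,
\end{equation}
so that $t_*\ge t_A>0.579$.

\section{Upper bound on $t_*$}\label{App:up}

We prove the second estimate in Eq.~\eqref{bounds} by a variational
argument. Let $s=1/\sqrt3$, and let
\begin{equation}
P_n(x)=\frac{x^{1/2}\,\ee^{-x/ns}}{\Gamma(3/2)\,(ns)^{3/2}}
\end{equation}
be the distribution of $\mathbf k^2/2$ for an auxiliary
\emph{three-dimensional} Gaussian vector $\mathbf k$ with variance $ns$
per component. Define $\ell_n=\int dx\,P_n\log(g_n/P_n)$. Jensen's
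inequality gives $\log a_n\ge\ell_n$. With $\psi$ the digamma function,
\begin{equation}
\ell_1=\tfrac32(1-s)+\log\Gamma(\tfrac32)-\tfrac32\psi(\tfrac32)
=0.45845\ldots.
\end{equation}

Let $x=x'+x''+2\sqrt{x'x''}\cos\theta$ and
$W=2\sqrt{x'x''}\sin\theta$, with $0<\theta<\pi$. Under the map
$(x',x'',\theta)\mapsto x$, the measures
\begin{equation}
g_i(x')g_j(x'')(1-\cos W)\,dx'dx''\frac{d\theta}{\pi},\qquad
P_i(x')P_j(x'')\,dx'dx''\,\frac{\sin\theta\,d\theta}{2}
\end{equation}
go over into $B(g_i,g_j)\,dx$ and $P_{i+j}\,dx$, respectively. The
second statement is the addition of independent Gaussian vectors.
Jensen's inequality at fixed $x$ yields
\begin{equation}
\int dx\,P_{i+j}\log\frac{B(g_i,g_j)}{P_{i+j}}\ge\ell_i+\ell_j
+\left\langle\log\frac{2(1-\cos W)}{\pi\sin\theta}\right\rangle,
\end{equation}
where the average is taken in the second measure.

One has $\langle\log\sin\theta\rangle=\log2-1$. The variable $W$ is the
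length of the cross product of the two vectors. Hence $W/(s\sqrt{ij})$
is a product of independent chi variables with three and two degrees of
freedom. By the duplication formula its moment of order $r$ is
$\Gamma(2+r)$, so its density is $u\,\ee^{-u}$. Using
$\log[2(1-\cos W)]=-2\sum_{l\ge1}l^{-1}\cos lW$, we find that the
average equals $1-\log2\pi-2D(ij)$, where
\begin{equation}
D(r)=\sum_{l\ge1}\frac{3\,(3-l^2r)}{l\,(3+l^2r)^2}.
\end{equation}
The concavity of the logarithm, applied to Eq.~\eqref{rec}, now gives
\begin{equation}
\ell_n\ge\frac{1}{n-1}\sum_{i+j=n}
\left[\ell_i+\ell_j+1-\log2\pi-2D(ij)\right].
\end{equation}

Iterating this inequality produces an average over binary trees with
$n$ leaves and $n-1$ vertices, as in the Wild sums of kinetic
theory~\cite{Wild}. At a vertex with $h$ leaves below it, the $h-1$
ways of splitting are equally likely. The mean number $u_n$ of such
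vertices obeys $u_h=1$ and $(n-1)u_n=2\sum_{i=h}^{n-1}u_i$. This gives
the familiar count $u_n=2n/[h(h+1)]$ for $n>h$.

Every term of $D(r)$ with $l^2r\ge3$ is nonpositive. We may therefore
discard the vertices with $h>6$, and bound the remaining $D(r)$ from
above by their first ten terms:
\begin{gather}
D(1)<0.23,\quad D(2)<-0.02,\quad D(3)<-0.11,\quad D(4)<-0.16,\nn\\
D(5),\,D(6),\,D(8),\,D(9)<-0.175.
\end{gather}
For $n>6$ we obtain
\begin{align}
\frac{\ell_n}{n}&\ge\ell_1+1-\log2\pi-\tfrac23D(1)-\tfrac13D(2)
-\tfrac1{15}[2D(3)+D(4)]\nn\\
&\quad-\tfrac1{15}[D(4)+D(6)]-\tfrac2{105}[2D(5)+2D(8)+D(9)]\nn\\
&>-0.3795-0.0824>-0.462.
\end{align}
Hence $t_*\le\ee^{0.462}<1.59$.

\section{Estimate of $t_*$}\label{App:est}

This appendix uses an uncontrolled approximation, and none of the
proofs above depends on it. For $n\ge2$ we replace $g_n$ by the
Gaussian $a_n\phi_{s_n}$ with the same integral $a_n$ and the same
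first moment $b_n=a_ns_n$. For $n\ge3$, Eqs.~\eqref{rec}--\eqref{BG}
then give
\begin{align}
(n-1)a_n&=2a_{n-1}\log(1+s_{n-1})
+\sum a_ia_j\left[1-(1+s_is_j)^{-1}\right],\nn\\
(n-1)b_n&=2b_{n-1}[1+\log(1+s_{n-1})]\nn\\
&\quad+\sum a_ia_j(s_i+s_j)\left[1-(1+s_is_j)^{-2}\right],
\end{align}
where the sums run over $i+j=n$ with $i,j\ge2$. The exact starting
values are $a_2=\pi^2/12$ and $b_2=2\log2$. The recursion yields
\begin{equation}
a_2,\dots,a_{10}\approx0.82,\ 0.81,\ 0.97,\ 1.19,\ 1.44,\ 1.71,\
2.00,\ 2.31,\ 2.65.
\end{equation}
Between $n=5$ and $n=10$ the ratio $a_{n-1}/a_n$ rises from $0.82$ to
about $0.875$, while $a_n^{-1/n}$ falls from $0.97$ to $0.91$. This
suggests $t_*\approx0.9$, or $C\approx2.8$.

\end{document}
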